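# Almost everywhere uniqueness and finite-dimensional attractors for gradient flows of non convex functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient flows in Hilbert spaces for a class of functionals that are locally the minimum of a one-parameter family of smooth energies. Solutions may branch, even on the global attractor. We prove that they never merge, that they are unique for almost every initial datum, and that the attractor is a Lipschitz graph over finitely many modes. The results apply to the quasi-stationary phase field system with an analytic potential in dimension at most three. They cover Robin conditions and, for all but finitely many values of the conserved mean, Neumann conditions. In these cases we also show that every solution converges to an equilibrium.

## 1. Introduction

This paper is about uniqueness, and about the dimension of the global attractor, for the gradient flow equation
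$$u'+\partial_s\phi(u)\ni0\quad\text{a.e. in }(0,+\infty),\qquad u(0)=u_0. \tag{GF}$$
Here $\phi$ is a non convex functional on a Hilbert space and $\partial_s\phi$ is its strong limiting subdifferential. Existence was proved by Rossi & Savaré [17]. Rossi, Segatti & Stefanelli [18] showed that the solutions form a generalized semiflow in the sense of Ball [1], and constructed its global attractor.

The main example in [18] is the *quasi-stationary phase field* system
$$\partial_t(\vartheta+\chi)-\Delta\vartheta=0,\qquad -\varepsilon\Delta\chi+W'(\chi)=\vartheta, \tag{1.1}$$
first solved by Plotnikov & Starovoitov [15] and by Schätzle [19]. In the variable $u=\vartheta+\chi$, it is the gradient flow in a dual Sobolev space of
$$\phi(u)=\min_\chi\mathscr F(u,\chi),\qquad \mathscr F(u,\chi)=\int_\Omega\Big(\frac12|u-\chi|^2+\frac\varepsilon2|\nabla\chi|^2+W(\chi)\Big). \tag{1.2}$$
The minimizer can jump as $u$ varies, and solutions can branch. The theory of [18] accommodates this, but leaves two basic questions open. How often does uniqueness fail? Does the long-time dynamics still have finitely many degrees of freedom?

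A gradient structure alone gives no positive answer. For $u'=|u|^{1/2}$, every negative datum has infinitely many solutions. Attractors of parabolic problems without uniqueness can have infinite dimension, as shown by Valero [22]. Kasyanov [11] has recently obtained polynomial entropy bounds for such attractors, and proved them sharp in his class. The finite-dimensionality results for nonsmooth equations in [16, 20] concern monotone singular terms, which preserve uniqueness. The singular part of (1.2) has the opposite sign.

For this expansive sign there is a satisfactory theory in $\mathbb R^N$: the backward flow is Lipschitz, and the forward flow is unique almost everywhere. See Bouchut, James & Mancini [3], Cardaliaguet & Souganidis [5], and Lions & Seeger [13]. That theory does not transfer directly to a parabolic equation, which has no backward flow. In Hilbert spaces, almost everywhere uniqueness for discontinuous drifts is known in the presence of cylindrical noise [7].

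We answer both questions for the class of marginal functionals described in Section 2.1.

- Two solutions that agree at one time agree at all earlier times (Theorem 4).
- The data with more than one solution form a meagre set, which is null for every nondegenerate Gaussian measure (Theorem 4).
- The global attractor is a Lipschitz graph over a compact subset of a finite-dimensional space (Theorem 3).

In Theorem 5 we apply these results to (1.1), on any smooth bounded domain of dimension at most three and for any $\varepsilon>0$. We also prove convergence of each trajectory. Proposition 1 shows that branching occurs on the attractor itself, so finite dimensionality is not a consequence of eventual uniqueness.

For Neumann conditions, [18] obtains a weak attractor under an assumption that excludes the quartic double well. Here the quartic is allowed and the attractor is invariant. On the other hand, we do not treat Dirichlet conditions on $\vartheta$ or singular potentials. In the Neumann case we exclude finitely many values of the mean of $u$ (for the quartic, at most the value zero).

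The proof has three steps. We first show that the velocity of every solution is of bounded variation up to a logarithmic factor. Together with the concavity of the singular part, this controls the non-Lipschitz term in the equation for a difference of solutions, mainly through the *final* value of that difference. A weighted summation then bounds the difference by its high modes at the initial time and its low modes at the final time (Theorem 2). This last step adapts the Lyapunov–Perron method for inertial manifolds [10, 14]. The first two steps replace the Lipschitz condition on which that method usually rests.

**Plan of the paper.** Section 2 contains the hypotheses and some tools. The abstract results are stated and proved in Section 3. Section 4 treats the phase field system.

## 2. Preliminary results

### 2.1. Gradient flows of marginal functionals

Let $\mathscr H$ be a separable Hilbert space with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $A$ be a positive definite self-adjoint operator with compact resolvent, with eigenvalues $\lambda_k$ and orthonormal eigenvectors $\varphi_k$. We write $w_k=\langle w,\varphi_k\rangle$ and $\mathscr V=D(A^{1/2})$, and consider
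$$\phi(u)=\tfrac12|A^{1/2}u|^2-\psi(u)\quad\text{on }\mathscr V,\qquad \phi=+\infty\quad\text{elsewhere}.$$
The role of the gradient of $\psi$ is played by a multivalued map $\mathcal N:\mathscr V\to2^E$, where $E\neq\{0\}$ is a separable Hilbert space. We assume the following throughout Sections 2 and 3.

**(SPEC)** For some $\delta\in(0,1/2]$, the space $E$ is continuously embedded in $D(A^\delta)$, and the operators $A^\delta:E\to\mathscr H$ and $A^{\delta-1}:\mathscr H\to\mathscr H$ are Hilbert–Schmidt.

**(COER)** The sublevels of $\phi$ are bounded in $\mathscr V$, and $\mathcal N$ maps bounded sets to bounded sets.

**(MARG)** Every point of $\mathscr V$ has an open convex neighbourhood $U$ with the following property. There are a finite disjoint union $Y\subset\mathbb R$ of points and compact intervals, and smooth maps $\Psi:U\times Y\to\mathbb R$ and $X:U\times Y\to E$, such that $D_u\Psi(u,y)v=\langle X(u,y),v\rangle$ and
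$$\psi(u)=\max_{y\in Y}\Psi(u,y),\qquad \mathcal N(u)=\{X(u,y):\Psi(u,y)=\psi(u)\}\qquad(u\in U).$$
No maximizer is an endpoint of one of the intervals. Moreover, for some $C,\kappa>0$:

- (M1) $\|X(u,y)-X(v,y)\|_E\le C|u-v|$;
- (M2) $|X(u,y)-X(u,y')|\ge\kappa|y-y'|$;
- (M3) for each interval of $Y$ there is $j\ge1$ such that $|\partial_y^j\Psi|\ge\kappa$ there, for all $u\in U$.

Let $X[u;y,y']$ be the divided difference of $X(u,\cdot)$. For $y=y'$ it means $\partial_yX$, or a fixed element of $E$ of $\mathscr H$-norm $\kappa$ if $y$ is isolated. After shrinking $U$, we may assume that the derivatives of $X$ up to order three are bounded. Then $X[\cdot\,;\cdot,\cdot]$ is Lipschitz from $U\times Y\times Y$ to $E$. We may also assume that its oscillation in $u$ is at most $\kappa/2$ in $\mathscr H$. We call such a $U$ a *chart*.

By (M3), there is an integer $k_0$ such that, for bounded $\tau>0$,
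$$\{y:\psi(u)-\Psi(u,y)\le\tau\}\ \text{ has at most $k_0$ components, each of length at most } C\tau^{1/k_0}. \tag{2.1}$$
Indeed, Rolle's theorem bounds the number of components. On a component of length $l$, the $j$-th finite difference gives $\kappa(l/j)^j\le2^j\tau$.

Set
$$\|w\|_*=\sup_{\|\xi\|_E\le1}\langle\xi,w\rangle,\qquad b_k=\|\varphi_k\|_*+\lambda_k^{-1}.$$
Then $|\xi_k|\le b_k\|\xi\|_E$ and $\|w\|_*\le\sum_kb_k|w_k|$. Condition (SPEC) gives
$$\sum_k\lambda_k^{2\delta}b_k^2<\infty,\qquad |A^\beta e^{-tA}\xi|\le C_\beta\, t^{\delta-\beta}\|\xi\|_E\quad(\beta\ge\delta). \tag{2.2}$$

**Definition 1.** A *solution* on an interval $I$ is a function $u$ that belongs to $H^1(J;\mathscr H)\cap L^2(J;D(A))$ for every compact interval $J\subset I$ and satisfies
$$p:=u'+Au\in\mathcal N(u)\quad\text{a.e. in }I.$$

Solutions are continuous in $\mathscr V$. We denote by $K_R$ the set $\{|A^{1+\delta/2}u|\le R\}$, which is compact in $D(A)$.

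Recall that $\partial_\ell\phi(u)$ consists of the weak limits of Fréchet subgradients at points $u_n\to u$ of bounded energy. Its subset $\partial_s\phi(u)$ is obtained by requiring strong convergence and $\phi(u_n)\to\phi(u)$. We use the following existence theorem of [17], restated in [18, Section 2.1]. Suppose that $\phi$ is proper, lower semicontinuous and has compact sublevels. Suppose also that $\phi\circ v$ is absolutely continuous, with derivative $\langle\zeta,v'\rangle$, whenever $v\in H^1$, $\phi\circ v$ is bounded, and $\zeta\in\partial_\ell\phi(v)$ is an $L^2$ selection. Then (GF) has, for each $u_0\in D(\phi)$, a solution of class $H^1$ on bounded intervals, with nonincreasing energy.

**Lemma 1.** *Every solution of (GF) with locally bounded energy is a solution in the sense of Definition 1, and one exists for every $u_0\in\mathscr V$. Every solution in the sense of Definition 1 satisfies*
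$$\frac d{dt}\phi(u)=-|u'|^2. \tag{2.3}$$
*For each $t_0>0$, the solutions starting in a bounded subset of $\mathscr V$ lie in a common set $K_R$ for all $t\ge t_0$.*

*Proof.* Let $v\in H^1(J;\mathscr H)\cap C(J;\mathscr V)$. In a chart, $\Psi(\cdot,y)$ is Lipschitz for the norm $|\cdot|$, uniformly in $y$. Hence $\psi\circ v$ is absolutely continuous. If $y$ is a maximizer at time $t$, then $\psi(v(\cdot))-\Psi(v(\cdot),y)$ has a minimum at $t$. Therefore, for a.e. $t$,
$$\frac d{dt}\psi(v)=\langle p,v'\rangle\qquad\text{for all }p\in\mathcal N(v(t)). \tag{2.4}$$
This proves (2.3). Applied to segments, (2.4) shows that $\psi$ is $|\cdot|$-Lipschitz on bounded subsets of $\mathscr V$. Thus $\phi$ is lower semicontinuous with compact sublevels.

If $y$ is a maximizer at $u$, then $\frac12|A^{1/2}\cdot|^2-\Psi(\cdot,y)$ touches $\phi$ from above at $u$. Hence any Fréchet subgradient at $u$ equals $Au-X(u,y)$. The graph of $\mathcal N$ is closed in $\mathscr V\times\mathscr H$, and the embeddings $D(A)\subset\mathscr V$ and $E\subset\mathscr H$ are compact. It follows that $\partial_\ell\phi(u)\subset Au-\mathcal N(u)$. Together with (COER) and (2.4), this gives the chain rule and the first assertion.

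Finally, (2.3) and (COER) bound $p$ in $E$. The last assertion follows from Duhamel's formula and (2.2). ∎

### 2.2. Generalized semiflows

A *generalized semiflow* on $\mathscr V$ is a family of curves on $[0,\infty)$ with the following properties. A curve starts from every point, and the family is closed under translation and concatenation. Moreover, a sequence of curves with convergent initial values has a subsequence converging pointwise to a member of the family.

We use a result of Ball [1, Theorems 3.3 and 5.1]; see also [18, Section 2.2]. Assume that:

- orbits of bounded sets are bounded;
- every sequence of curves with bounded initial values has a subsequence converging at all $t>0$;
- there is a continuous function that is nonincreasing along curves and constant only on stationary orbits;
- the set of rest points is bounded.

Then there is a *global attractor*, that is, a compact invariant set attracting all bounded sets. It is the union of the bounded complete orbits, and the $\omega$-limit set of each curve consists of rest points.

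In our setting, the metric $|u-v|+|\phi(u)-\phi(v)|$ of [18] has the same convergent sequences and bounded sets as the norm of $\mathscr V$.

### 2.3. The modulus of variation

Let $f$ be a function on an interval with values in a seminormed space. Following Chanturiya [6], set
$$V_n(f)=\sup_{t_0\le\dots\le t_n}\sum_{i=1}^n\|f(t_i)-f(t_{i-1})\|,\qquad\text{and let}\qquad [f]=\sup_{n\geq 1} n^{-1/4}V_n(f).$$
Both quantities are subadditive over adjacent intervals. The oscillations of $f$ on $n$ non-overlapping intervals add up to at most $2V_n(f)$. In particular, the $j$-th largest increment in any partition is at most $2[f]j^{-3/4}$. Thus the $3/2$-variation satisfies
$$\|f\|_{3/2}\le C[f].$$

A Banach space valued function with $V_n(f)=o(n)$ has one-sided limits. Suppose that it is also right-continuous, and stop each time it has moved by $\eta$. This divides the interval into half-open pieces on which the oscillation is at most $2\eta$. Their number is bounded in terms of $\eta$ and the bound on $V_n(f)$.

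Let $s$ be a bounded real function with primitive $\sigma$, and let $\nu$ take values in $E$. Young's inequality [23] states that
$$\Big\|\int_r^ts\,(\nu-\nu(r))\Big\|_E\le C\|\nu\|_{3/2;[r,t]}\,\|\sigma\|_{3/2;[r,t]}. \tag{2.5}$$
By Cauchy–Schwarz, the right-hand sides over a partition add up to at most $C[\nu][\sigma]$.

The next lemma is a form of the familiar rainflow count.

**Lemma 2.** *Given real numbers $y_0,\dots,y_n$, let $N(r)$ be the largest number of steps in a subsequence whose increments alternate in sign and have modulus at least $r$. Then $\sum_i|y_i-y_{i-1}|\le\int_0^\infty N(r)\,dr$.*

*Proof.* After deleting terms that do not affect the sum, we may assume that the increments are nonzero and alternate. Let $d$ be their smallest modulus. If it belongs to an interior step, delete both ends of that step. The sum falls by $2d$, while $N(r)$ falls by at least $2$ for $r\le d$ and increases nowhere. If it belongs to the first or last step, delete the extreme term. The corresponding losses are then $d$ and $1$. The claim follows by induction. ∎

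## 3. Main results

Let $P_\gamma$ be the spectral projection of $A$ on $(0,\gamma)$, and let $Q_\gamma=I-P_\gamma$.

**Theorem 1 (Regularity in time).** *For every $R$ there are $\tau_0,C>0$ with the following property. Let $u$ be a solution with values in $K_R$ on a compact interval of length at most $\tau_0$. Then $p=u'+Au$ has a right-continuous representative, and*
$$V_n(p)+V_n(Au)\le C(\log n)^{5/\delta}\qquad(n\ge3).$$
*Here $p$ is measured in $E$ and $Au$ in $\mathscr H$.*

**Theorem 2 (Two-point estimate).** *For every $R$ there are $C>0$ and an unbounded set $\Gamma\subset(0,\infty)$ with the following property. Let $\gamma\in\Gamma$ and $T\ge\gamma^{-1/2}$, and let $w$ be the difference of two solutions on $[0,T]$ with values in $K_R$. Then*
$$e^{\gamma t}|w(t)|\le C\gamma^2\big(|Q_\gamma w(0)|+e^{\gamma T}|P_\gamma w(T)|\big)\qquad(0\le t\le T). \tag{3.1}$$

**Theorem 3 (Finite-dimensional attractor).** *The solutions form a generalized semiflow on $\mathscr V$. If its set of rest points is bounded, it has a global attractor $\mathcal A$, and there are $\gamma,C>0$ such that any two complete orbits in $\mathcal A$ satisfy*
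$$|u_1(t)-u_2(t)|\le Ce^{-\gamma t}\,|P_\gamma(u_1(0)-u_2(0))|\qquad(t\le0). \tag{3.2}$$
*Thus $\mathcal A$ is a Lipschitz graph in $\mathscr H$ over a compact subset of $P_\gamma\mathscr H$, and the backward evolution on $\mathcal A$ is single-valued and Lipschitz. If $N=\operatorname{rank}P_\gamma$, the fractal dimension of $\mathcal A$ is at most $N$ in $\mathscr H$ and at most $2N$ in $\mathscr V$.*

**Theorem 4 (Uniqueness).**

(a) *Two solutions on $[0,T]$ that agree at time $T$ are equal.*

(b) *The set $\Sigma\subset\mathscr V$ of initial data with more than one solution on $[0,\infty)$ is a meagre $F_\sigma$ set. It is null for every nondegenerate Gaussian measure on $\mathscr V$.*

(c) *If $u_n$ are solutions and $u_n(0)\to u_0\notin\Sigma$ in $\mathscr V$, then $u_n$ converges to the solution starting from $u_0$, in $C([0,T];\mathscr V)$ for every $T$.*

In Sections 3.1 and 3.2, the positive constants $c,C$ may depend on $R$, but not on the solutions.

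### 3.1. Proof of Theorem 1

Cover $K_R$ by finitely many charts. By compactness, there is $r_0>0$ such that every subset of $K_R$ of $\mathscr H$-diameter at most $r_0$ lies in one of them. Solutions with values in $K_R$ are uniformly Lipschitz in $\mathscr H$. We choose $\tau_0\le1$ so that $u(I)$ has diameter at most $r_0/3$ whenever $|I|\le\tau_0$.

Fix such an interval $I=[a,b]$ and any of the charts containing $u(I)$. By (M2), the relation $p(t)=X(u(t),y(t))$ determines a measurable maximizer $y(t)$ for a.e. $t$. We call such a time *good* if it is interior to $I$ and is a Lebesgue point of $y$.

The speed of a convex gradient flow is nonincreasing [4]. The next lemma is a quantitative version of the opposite behaviour in the concave case.

**Lemma 3.** *Let $J\subset I$ be an interval with $\operatorname{osc}_JAu\le\rho$, where $0<\rho\le1/e$. Fix $u_*\in u(J)$ and put*
$$\Lambda=\log(1/\rho),\qquad S(y)=\tfrac12|X(u_*,y)-Au_*|^2.$$
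*Then, for all good times $s<t$ in $J$,*
$$S(y(t))-S(y(s))\ge\frac c\Lambda|y(t)-y(s)|^2-C\Lambda\rho^2. \tag{3.3}$$

*Proof.* Let $D(r,y)=\psi(u(r))-\Psi(u(r),y)\ge0$. This function is Lipschitz in $r$, uniformly in $y$, and $D(r,y(r))=0$. By (2.4), for a.e. $r$ and all $y$,
$$\partial_rD(r,y)=\big\langle X(u(r),y(r))-X(u(r),y),\ X(u(r),y(r))-Au(r)\big\rangle.$$
Replacing $u(r)$ by $u_*$ produces an error of at most $C\rho|y-y(r)|$. After the replacement, the right-hand side equals
$$S(y(r))-S(y)+\tfrac12|X(u_*,y(r))-X(u_*,y)|^2.$$
With $\kappa_1=\kappa^2/4$, condition (M2) therefore gives
$$\partial_rD(r,y)\ge S(y(r))-S(y)+\kappa_1|y-y(r)|^2-C_1\rho^2. \tag{3.4}$$

*Short times.* Let $\tau=\rho^{2k_0}$ and $s_1=\min(t,s+\tau)$. For good $r\in[s,s_1]$ we have $D(s,y(r))\le C\tau$. By (2.1), these values $y(r)$ lie in at most $k_0$ disjoint compact sets $Y_i$ of diameter at most $C\rho^2$.

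Draw an arrow from $Y_i$ to $Y_j$ if
$$S(y)-S(y')\ge\kappa_1|y-y'|^2-2C_1\rho^2\qquad\text{for some }y'\in Y_i,\ y\in Y_j.$$
Let $G$ be the union of the sets that cannot be reached, by zero or more arrows, from the one containing $y(s)$. We claim that $y(r)\notin G$ for all good $r\in(s,s_1]$.

Suppose $G\ne\emptyset$, and let $d(r)=\min_GD(r,\cdot)$. This is a nonnegative Lipschitz function, and $d'(r)=\partial_rD(r,y)$ for a.e. $r$ and any minimizing $y$. Where $y(r)\notin G$, the absence of an arrow into $G$ and (3.4) give $d'\ge C_1\rho^2$ a.e. Where $y(r)\in G$ we have $d=0$, and so $d'=0$ a.e. Since $s$ is a Lebesgue point, the first set of times has density one at $s$. Hence $d>0$ on $(s,s_1]$, which proves the claim.

We now sum along a chain of fewer than $k_0$ arrows. Since $S$ is Lipschitz and the sets $Y_i$ have diameter at most $C\rho^2$, we obtain
$$S(y(r))-S(y(s))\ge c|y(r)-y(s)|^2-C\rho^2\qquad\text{for good }r\in[s,s_1]. \tag{3.5}$$
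This proves the lemma if $t\le s+\tau$.

*Longer times.* Let $H(r)$ and $Z(r)$ be the means of $S\circ y$ and $y$ over $[s,r]$. For good $r$, integrate (3.4) over $[s,r]$ with the fixed value $y=y(r)$. The left-hand side gives $-D(s,y(r))\le0$. By Jensen's inequality,
$$S(y(r))-H(r)\ge\kappa_1|y(r)-Z(r)|^2-C_1\rho^2. \tag{3.6}$$
In the variable $\log(r-s)$, this reads $\dot H\ge\kappa_1\dot Z^2-C_1\rho^2$. For $r\in[s+\tau,t]$ that variable ranges over an interval of length at most $2k_0\Lambda$. Thus
$$H(t)-H(s+\tau)\ge\frac c\Lambda|Z(t)-Z(s+\tau)|^2-C\Lambda\rho^2.$$
Adding (3.6) at $r=t$ and the mean of (3.5) over $[s,s+\tau]$ gives (3.3). ∎

Since $y$ is a scalar, it can reverse direction while increasing $S$ only near a critical point of $S$. This limits the number of reversals.

**Lemma 4.** *There is $C_2$ with the following property. In the setting of Lemma 3, let $t_0<\dots<t_n$ be good times in $J$. If the increments of $y_i=y(t_i)$ alternate in sign and have modulus at least $C_2\Lambda\rho$, then $n\le C\Lambda^3$.*

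*Proof.* For $C_2\geq1$ large, (3.3) gives
$$S(y_i)-S(y_{i-1})\ge\alpha|y_i-y_{i-1}|^2,\qquad\alpha=c/\Lambda\le1.$$
For $0<i<n$, the points $y_{i-1},y_i,y_{i+1}$ span a segment of length $d_i=\max(|y_i-y_{i-1}|,|y_{i+1}-y_i|)$. The intervals $(S(y_{i-1}),S(y_{i+1}))$ have length at least $\alpha d_i^2$, and no point lies in more than two of them. Since $S$ is bounded, for a fixed small $c_0$ at most $C\alpha^{-3}$ indices satisfy $d_i>c_0\alpha$.

For any other index the segment lies in one interval of $Y$. By the mean value theorem, $S'$ takes a positive and a negative value on it, and these differ by at least $\alpha d_i$. So the segment contains a zero $y^*$ of $S'$ and a point where $|S''|\ge\alpha$. As $S'''$ is bounded and $c_0$ is small, $|S''(y^*)|\ge\alpha/2$. Such zeros are $c\alpha$-separated, so there are at most $C/\alpha$ of them.

Fix one such $y^*$ and a dyadic number $d$. If the index $i$ is associated with $y^*$ and $d/2<d_i\le d$, then $|S(y_{i\pm1})-S(y^*)|\le Cd^2$. There are therefore at most $C/\alpha$ such indices. Only $C\Lambda$ dyadic scales occur, so $n\le C\alpha^{-3}+C\Lambda\alpha^{-2}$. ∎

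**Conclusion of the proof.** For now, compute $V_n(y)$ and $V_n(p)$ using good times only. Both are finite, since $y$ and $p$ are bounded.

Fix $n\ge3$ and good times $t_0<\dots<t_n$. For $1/n\le r\le\operatorname{diam}Y$, put $\rho=cr/\log n$. If $c$ is small, then $\rho\le1/e$, $C_2\Lambda\rho\le r$ and $\Lambda\le C\log n$.

Divide the times, from left to right, into maximal blocks on whose convex hulls $Au$ oscillates by at most $\rho$. There are at most $1+2V_n(Au)/\rho$ blocks. Applying Lemma 4 in each block, we find that the function $N$ of Lemma 2 satisfies
$$N(r)\le C(\log n)^3\Big(1+\frac{V_n(Au)\log n}r\Big).$$
For $r<1/n$ we use $N(r)\le n$. Lemma 2 and the Lipschitz continuity of $X$ give
$$V_n(y)+V_n(p)\le C(\log n)^5\,(1+V_n(Au)). \tag{3.7}$$

Next extend $p$ by zero to $t<a$, and write
$$Au(t)=Ae^{-(t-a)A}u(a)+\int_0^\infty Ae^{-rA}p(t-r)\,dr.$$
The first term has total variation at most $C$, because $u(a)\in K_R$. Split the integral at $r=\eta\le1$ and use (2.2). The part with $r<\eta$ contributes at most $C\eta^\delta(V_n(p)+1)$ to $V_n$. The other part is Lipschitz in $t$, with constant $C\eta^{\delta-1}$. Hence
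$$V_n(Au)\le C\eta^\delta V_n(p)+C\eta^{\delta-1}.$$
Choose $\eta^\delta=c(\log n)^{-5}$, insert (3.7) and absorb. This yields
$$V_n(y)+V_n(p)+V_n(Au)\le C(\log n)^{5/\delta}. \tag{3.8}$$

In particular, $y$ has one-sided limits along good times. Replace it by its right limit, and by its left limit at $b$. This changes no value at a good time. Estimate (3.8) then holds for $y$ and $p=X(u,y)$ with no restriction on the times. ∎

### 3.2. Proof of Theorem 2

We first exploit the sign of the singular term. The argument is close to oscillation estimates for the Skorokhod reflection problem, read backward in time.

**Lemma 5.** *Let $\nu:[a,b]\to E$ be right-continuous, with*
$$\|\nu\|_E\le M,\qquad|\nu|\ge1/M,\qquad V_n(\nu)\le Mn^{1/8}\quad\text{for all }n.$$
*Let $s\in L^\infty(a,b)$ and $w\in C([a,b];\mathscr H)$ satisfy $s\langle\nu,w\rangle\ge0$ a.e. Put $\Xi(t)=\int_a^ts\nu$ and $h=w-\Xi$. Then*
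$$[\Xi]_E\le C(M)\big(\|w(b)\|_*+[h]_*\big). \tag{3.9}$$

*Proof.* Let $\sigma$ be a primitive of $s$. It is Lipschitz, so $[\sigma]<\infty$. By (2.5),
$$[\Xi]_E\le C[\sigma],\qquad \sup\|w\|_*\le\|w(b)\|_*+C[\sigma]+[h]_*. \tag{3.10}$$

Suppose first that $[\nu]\le\eta$, with $\eta$ small. Take a partition $a=t_0<\dots<t_n=b$, and let $z=\langle\nu,w\rangle$. On $I_i=[t_{i-1},t_i]$, compare $z$ with the Lipschitz function
$$\tilde z(t)=z(t_{i-1})+|\nu(t_{i-1})|^2\big(\sigma(t)-\sigma(t_{i-1})\big).$$
By (2.5), we have $|z-\tilde z|\le F_i$ on $I_i$, where
$$F_i=C\big(\operatorname{osc}_{I_i}\nu\cdot\sup\|w\|_*+\operatorname{osc}_{I_i}h+\|\nu\|_{3/2;I_i}\|\sigma\|_{3/2;I_i}\big).$$

The sign condition gives $\tilde z\tilde z'\ge0$ a.e. where $|\tilde z|>F_i$. So if $|\tilde z(t_{i-1})|>F_i$, then $\tilde z$ keeps its sign and $|\tilde z|$ is nondecreasing on $I_i$. If instead $|\tilde z(t_{i-1})|\le F_i$, we use the triangle inequality. In both cases
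$$M^{-2}|\sigma(t_i)-\sigma(t_{i-1})|\le|z(t_i)|-|z(t_{i-1})|+3F_i.$$
Summing over $i$, the terms in $z$ telescope, and we obtain
$$[\sigma]\le C\big(\|w(b)\|_*+[h]_*+\eta\sup\|w\|_*+\eta[\sigma]\big).$$
For $\eta$ small in terms of $M$, this and (3.10) prove (3.9).

In general, divide $[a,b)$ into half-open intervals on which $\operatorname{osc}\nu\le\eta'$. On the closure of each, replace the last value of $\nu$ by its left limit. There
$$V_n(\nu)\le\min(n\eta',Mn^{1/8})\le\eta n^{1/4},$$
provided that $\eta'$ is small. The number of intervals is bounded in terms of $M$. Apply the first case to them from right to left, using (3.10) to bound $\|w\|_*$ at each junction. ∎

**Lemma 6.** *After decreasing $\tau_0$, there is $C_0$ with the following property. Let $u_1,u_2$ be solutions with values in $K_R$ on $I=[a,b]$, where $|I|\le\tau_0$. Put $w=u_1-u_2$ and $\xi=w'+Aw$. Then*
$$x(I):=\sup_{t\in I}\Big\|\int_a^t\xi\Big\|_E\le C_0\sum_kb_k\big(|w_k(b)|+\min(1,\lambda_k|I|)\,|w_k(a)|\big). \tag{3.11}$$

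*Proof.* Integration by parts in Duhamel's formula gives
$$|w_k(t)-e^{-\lambda_k(t-a)}w_k(a)|\le2b_k\,x(I)\qquad(t\in I). \tag{3.12}$$
Set $\mathcal D=\sum_kb_k\min(1,\lambda_k|I|)|w_k(a)|$. Since $b_k\ge1/\lambda_k$, it follows that
$$\int_I|w|\le\mathcal D+C|I|\,x(I). \tag{3.13}$$
This proves (3.11) whenever $\|\xi\|_E\le C|w|$ on $I$. In particular, it does so if $|w|>r_0/3$ throughout $I$.

Otherwise both solutions lie in one chart. Let $y_1,y_2$ be their right-continuous maximizers, and put
$$s=y_1-y_2,\qquad\nu=\int_0^1X[u_2+\theta w;y_1,y_2]\,d\theta.$$
By (3.8) and the choice of the charts, $\nu$ satisfies the hypotheses of Lemma 5 with a uniform $M$. By (M1), $\|\xi-s\nu\|_E\le C|w|$. Since $y_1$ and $y_2$ are maximizers,
$$s\langle\nu,w\rangle=\big(\Psi(u_1,y_1)-\Psi(u_1,y_2)\big)+\big(\Psi(u_2,y_2)-\Psi(u_2,y_1)\big)\ge0.$$

With the notation of Lemma 5,
$$h(t)=e^{-(t-a)A}w(a)+\int_a^te^{-(t-r)A}(\xi-s\nu)\,dr-\int_a^tAe^{-(t-r)A}\,\Xi(r)\,dr.$$
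In the seminorm $\|\cdot\|_*$, the first term has total variation at most $\mathcal D$. By (2.2), the second has total variation at most $C\int_I|w|$. The third is the convolution of $\Xi$ with a kernel of $L^1$ norm at most $C|I|^\delta$. Hence
$$[h]_*\le\mathcal D+C\int_I|w|+C|I|^\delta[\Xi]_E.$$
Insert this in (3.9) and absorb the last term. Since $x(I)\le[\Xi]_E+C\int_I|w|$, we get
$$x(I)\le C\Big(\|w(b)\|_*+\mathcal D+\int_I|w|\Big).$$
Now (3.13) gives (3.11). ∎

The rest of the proof uses only that $w'+Aw=\xi\in L^\infty(0,T;E)$ and that (3.11) holds on all intervals of length at most $\tau_0$.

**Choice of the weights.** Let $G_k=1+\gamma/|\lambda_k-\gamma|$. We claim that along some sequence $\gamma\to\infty$,
$$\sup_kG_k\le C\gamma^2,\qquad\sum_{\lambda_k\ge\gamma/2}b_k^2G_k\to0. \tag{3.14}$$
Since $\sum\lambda_k^{-2}<\infty$, at most $CL^2$ eigenvalues are smaller than $4L$. For large $L$, remove their $c/L$-neighbourhoods from $[L,2L]$. If $c$ is small, a set of measure at least $L/2$ remains. On this set the first bound holds, and the mean of each $G_k$ is at most $C\log L$. By (2.2), the sum in (3.14) is therefore at most $CL^{-2\delta}\log L$ at some point of the set. This proves the claim.

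**Conclusion of the proof.** Fix $\ell\ge1$ such that $6C_0e^{-\ell}\sum_kb_k^2<1/2$. Let $\gamma$ be a large term of the above sequence. Since $T\ge\gamma^{-1/2}$, we can write $T=n\tau$ with $n\in\mathbb N$, $\ell\le\gamma\tau\le2\ell$ and $\tau\le\tau_0$. Set
$$t_j=j\tau,\qquad W_k^j=e^{\gamma t_j}|w_k(t_j)|,\qquad X_j=e^{\gamma t_j}x([t_j,t_{j+1}]),\qquad\mathcal X=\sum_{j<n}X_j,$$
and let $c_k=e^{\tau\min(\lambda_k,\gamma)}\le e^{2\ell}$. From (3.12),
$$W_k^{j+1}\le e^{-(\lambda_k-\gamma)\tau}W_k^j+2c_kb_kX_j\qquad\text{if }\lambda_k>\gamma,$$
$$W_k^{j}\le e^{-(\gamma-\lambda_k)\tau}W_k^{j+1}+2c_kb_kX_j\qquad\text{if }\lambda_k<\gamma.$$
Let $\beta_k=W_k^0$ in the first case and $\beta_k=W_k^n$ in the second. We have $(1-e^{-|\lambda_k-\gamma|\tau})^{-1}\le G_k$, so iteration gives
$$\max_jW_k^j\le\beta_k+2c_kb_k\mathcal X,\qquad\sum_jW_k^j\le G_k(\beta_k+2c_kb_k\mathcal X). \tag{3.15}$$

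Multiply (3.11) on $[t_j,t_{j+1}]$ by $e^{\gamma t_j}$ and sum over $j$. This gives
$$\mathcal X\le C_0\sum_kb_k\big(e^{-\ell}+\min(1,\lambda_k\tau)\big)\,G_k\,(\beta_k+2c_kb_k\mathcal X).$$
Consider the coefficient of $\mathcal X$ on the right as $\gamma\to\infty$. The sum of the terms with $\lambda_k\ge\gamma/2$ tends to zero by (3.14). For the other terms $G_k\le3$, and for each fixed $k$ we have $c_k\to1$ and $\lambda_k\tau\to0$, uniformly in $T$. By dominated convergence and the choice of $\ell$, the coefficient is eventually at most $1/2$.

Thus $\mathcal X\le C\gamma^2(\sum_k\beta_k^2)^{1/2}$. The first inequality in (3.15) gives (3.1) at the times $t_j$, and (3.12) gives it in between. ∎

### 3.3. Proof of Theorem 3

Existence follows from Lemma 1, and closure under translation and concatenation is clear.

Let $u_n$ be solutions with $u_n(0)\to u_0$ in $\mathscr V$. The functions $p_n=u_n'+Au_n$ are uniformly bounded in $E$. By Theorem 1, on compact subintervals of $(0,T]$ they can be approximated uniformly, to any accuracy, by step functions with a number of steps independent of $n$. Since $E\subset\mathscr H$ is compact, $(p_n)$ is precompact in $L^2(0,T;\mathscr H)$. Along a subsequence, linear theory then gives
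$$u_n\to u\quad\text{in }C([0,T];\mathscr V)\quad\text{for every }T. \tag{3.16}$$
The limit is a solution, because $\mathcal N$ has a closed graph. So the solutions form a generalized semiflow.

Lemma 1, (3.16) and a diagonal argument give the remaining assumptions of Section 2.2, with $\phi$ as the Lyapunov function. Hence $\mathcal A$ exists. By invariance it lies in some $K_R$.

Fix $\gamma\in\Gamma$, and apply Theorem 2 on $[-T,0]$ to two complete orbits in $\mathcal A$. This gives
$$e^{\gamma t}|w(t)|\le C\gamma^2\big(e^{-\gamma T}|w(-T)|+|P_\gamma w(0)|\big).$$
Letting $T\to\infty$ proves (3.2). The case $t=0$ gives the graph property and the dimension bound in $\mathscr H$. The bound in $\mathscr V$ follows from $|A^{1/2}w|^2\le|w|\,|Aw|$. ∎

### 3.4. Proof of Theorem 4

Suppose that the difference $w$ of two solutions vanishes at $T$. Theorem 2 on $[t_0,T]$, with $t_0>0$, gives
$$|w(t)|\le C\gamma^2e^{-\gamma(t-t_0)}|w(t_0)|$$
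for arbitrarily large $\gamma$. Hence $w=0$ on $(t_0,T]$, which proves (a).

Part (c) follows from (3.16). By the same compactness, the set of data having two solutions at distance at least $1/n$ in $C([0,T];\mathscr V)$ is closed. So $\Sigma$ is an $F_\sigma$ set. If it is null for a nondegenerate Gaussian measure, it has empty interior and is therefore meagre.

It remains to prove $\mu(\Sigma)=0$ for such a measure $\mu$. We use two standard facts [2]. The Cameron–Martin space $\mathcal C$ of $\mu$ is dense in $\mathscr V$. A Borel set is $\mu$-null if all its sections parallel to some finite-dimensional subspace of $\mathcal C$ are Lebesgue null.

**Regular points.** Call a maximizer *nondegenerate* if it is isolated in $Y$ or if $\partial_y^2\Psi<0$ there. Call $u$ *regular* if, in some chart, it has a unique maximizer and this is nondegenerate. We show that $\mu$-a.e. point is regular. By separability, it suffices to argue locally in $u$ and in the maximizers.

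Near a degenerate maximizer, (M2) allows us to choose $d\in\mathcal C$ with $\langle\partial_yX,d\rangle\ne0$. On each line $v+cd$, the equation $\partial_yΨ(v+cd,y)=0$ then defines $c$ locally as a smooth function of $y$. Its derivative vanishes where $\partial_y^2\Psi=0$. By Sard's theorem, the corresponding values of $c$ form a null set.

Two distinct nondegenerate maximizers continue smoothly as local maximizers. By (M2), the difference of the two maximum values has nonzero differential. Its zero set is a smooth hypersurface, and is therefore $\mu$-null.

**An estimate on finite-dimensional slices.** Fix a regular point $\bar u$. The function $\partial_y\Psi$ is Lipschitz in $u$ for the norm $|\cdot|$. Hence, by the implicit function theorem and (M1), $\mathcal N$ is single-valued near $\bar u$ and satisfies
$$\|\mathcal N(u)-\mathcal N(v)\|_E\le C|u-v|.$$
By Duhamel's formula, there are a ball $O\ni\bar u$ and $t_0>0$ such that all solutions starting in $O$ stay in this neighbourhood up to time $2t_0$. In particular, they are unique on $[0,2t_0]$.

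Differences of these solutions satisfy (3.11) on short subintervals of $[0,2t_0]$, by (3.13). They satisfy it on short subintervals of $[t_0,\infty)$, by Lemmas 1 and 6. So the proof of Theorem 2 applies to them from time zero.

Fix an admissible $\gamma>\max(\lambda_1,t_0^{-2})$, and write $P=P_\gamma$ and $N=\operatorname{rank}P$. By density, there is an $N$-dimensional subspace $\Pi\subset\mathcal C$ on which $|Q_\gamma x|\le|x|/(2C\gamma^2)$, with $C$ as in (3.1).

Fix $T>2t_0$ and a slice $O'=O\cap(v+\Pi)$. For two solutions starting in $O'$, the first term on the right of (3.1) can be absorbed. We obtain
$$\sup_{[0,t]}|w|\le C_3|Pw(t)|\qquad(t_0\le t\le T). \tag{3.17}$$
It now suffices to prove uniqueness on $[0,T]$ for Lebesgue-a.e. datum in $O'$.

**Lipschitz selections.** By (3.17), a solution on $[0,T]$ starting in $O'$ is a Lipschitz function of $Pu(T)$. In particular, $Pu(T)\mapsto u(0)$ is a Lipschitz map from a subset of $P\mathscr H$ onto $O'$. Extend it to a Lipschitz map from $P\mathscr H$ to $v+\Pi$.

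By the area formula and [8, 3.2.2], its domain is the union of a set with null image and countably many sets on which the map is bi-Lipschitz. Hence $O'$ is covered, up to a null set, by countably many sets $G$ with the following property: there is a Lipschitz map $G\ni x\mapsto u_x\in C([0,T];\mathscr H)$ such that $u_x$ is a solution starting from $x$.

**No branching at density points.** Let $x\in G$ be a density point of $\overline G$. Almost every point of $G$ is of this kind. Suppose that a solution $\tilde u\ne u_x$ on $[0,T]$ also starts from $x$. Let $[0,t^*]$ be the maximal interval on which the two agree, and take $t_n\downarrow t^*$. Then $t^*\ge2t_0$. By (3.17) and continuity,
$$r_n:=|P(\tilde u(t_n)-u_x(t_n))|>0,\qquad r_n\to0.$$

The sets $G_n=(G-x)/r_n$ become dense in $\Pi$. Define on them
$$f_n(h)=r_n^{-1}P\big(u_{x+r_nh}(t_n)-u_x(t_n)\big).$$
These maps vanish at $0$ and are uniformly bi-Lipschitz. The upper bound comes from the selection, and the lower bound from (3.17). After Lipschitz extension, a subsequence converges locally uniformly to a bi-Lipschitz map $f:\Pi\to P\mathscr H$. Its range is closed, and it is open by invariance of domain. So $f$ is onto.

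We may assume that $r_n^{-1}P(\tilde u(t_n)-u_x(t_n))$ converges to a unit vector. This vector equals $f(h)$ for some $h\ne0$. Choose $h_n\in G_n$ with $h_n\to h$. Then
$$|P(u_{x+r_nh_n}(t_n)-\tilde u(t_n))|=o(r_n).$$
Applying (3.17) to these two solutions gives $r_n|h_n|=o(r_n)$, which contradicts $h\ne0$. ∎

## 4. Applications: the quasi-stationary phase field system

**General setup.** Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected open set with smooth boundary. Let $\varepsilon>0$ and $\omega\ge0$, and assume that
$$W:\mathbb R\to[0,\infty)\ \text{ is real analytic},\qquad\liminf_{|r|\to\infty}W''(r)>0. \tag{4.1}$$
We consider (1.1) with the boundary conditions
$$\partial_n\vartheta+\omega\vartheta=0,\qquad\partial_n\chi=0.$$
Write $V=H^1(\Omega)$, denote the $L^2$ norm by $\|\cdot\|$, and denote means over $\Omega$ by a bar. Let $A_\omega:V\to V'$ be the operator of the form
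$$a(v,v')=\int_\Omega\nabla v\cdot\nabla v'+\omega\int_{\partial\Omega}vv'.$$
Let $M(u)$ be the set of minimizers in (1.2).

A *solution* is a function $u$, in $H^1(0,T;V')\cap L^\infty(0,T;L^2(\Omega))$ for every $T$, for which there is $\chi$ with $u-\chi\in L^2(0,T;V)$ and
$$u'+A_\omega(u-\chi)=0,\qquad\chi\in M(u)\qquad\text{for a.e. }t. \tag{4.2}$$
This class contains the energy solutions and the limiting energy solutions of [18].

If $\omega>0$, the phase space is $L^2(\Omega)$ and we put $m=0$. If $\omega=0$, the mean of $u$ is conserved and the phase space is $\{u\in L^2(\Omega):\bar u=m\}$. In that case we require $m\notin\mathcal E$. Here $\mathcal E$ is the set of those $m$ for which
$$r\mapsto W(r)+\tfrac12(r-m)^2$$
has several global minimum points, or a degenerate one.

The set $\mathcal E$ is finite. To see this, put $g(r)=W'(r)+r$. By (4.1), $g'$ has finitely many zeros. A degenerate minimum point $r$ satisfies $g'(r)=0$ and $m=g(r)$. Two minimum points enclose a zero of $g'$, and the open intervals so obtained are disjoint for different $m$, since minimum points depend monotonically on $m$. For $W(r)=\alpha(r^2-1)^2/4$ one has $\mathcal E\subset\{0\}$.

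**Theorem 5.** *Assume (4.1), and let $\omega>0$, or $\omega=0$ and $m\notin\mathcal E$. Then:*

(a) *The solutions of (4.2) form a generalized semiflow on the phase space, and they are unique backward in time.*

(b) *The solution is unique, and depends continuously on the datum, for all data outside a meagre set that is null for every nondegenerate Gaussian measure on the phase space.*

(c) *There is a global attractor of finite fractal dimension in $L^2(\Omega)$. In the norm of $V'$, it is a Lipschitz graph over a compact subset of a finite-dimensional space.*

(d) *Every solution converges in $H^1(\Omega)$ to a rest point as $t\to\infty$.*

### 4.1. Reduction to the abstract setting

We prove (a)–(c) by checking the hypotheses of Theorems 3 and 4 for the unknown $v=u-m$.

**The linear part.** Take $\mathscr H=V'$ and $\mathscr V=L^2(\Omega)$ if $\omega>0$, and their subspaces of zero mean if $\omega=0$. Give $\mathscr H$ the scalar product dual to $a$, so that
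$$\langle A_\omega\eta,v\rangle=\int_\Omega\eta v\qquad(\eta\in V,\ v\in\mathscr V).$$
Let $B=2-\varepsilon\Delta$, with domain $Z=\{\chi\in H^2(\Omega):\partial_n\chi=0\}$. The form $q(v)=\|v\|^2-\int_\Omega vB^{-1}v$ satisfies $\frac12\|v\|^2\le q(v)\le\|v\|^2$. Its self-adjoint operator in $\mathscr H$ is
$$Av=A_\omega(v-B^{-1}v),\qquad D(A)=V\cap\mathscr V.$$
By the min–max principle and Weyl's law, $\lambda_k$ is comparable to $k^{2/d}$.

Take $\delta=1/8$ and $E=A_\omega(H^3(\Omega))$, with the quotient norm. Then $A^{\delta-1}$ is Hilbert–Schmidt, since $7/(2d)>1$. Interpolation and the trace theorem [12] show that $D(A^{1/8})=(H^{3/4})'\cap\mathscr H$, and that $A_\omega$ maps $H^{5/4}$ boundedly into this space. The embedding $H^3\subset H^{5/4}$ is Hilbert–Schmidt, since $7/4>d/2$. This proves (SPEC).

**The nonlinear part.** By (4.1), $W''$ is bounded below and $W(r)\ge cr^2-C$. Thus $M(u)\ne\emptyset$ and $\min\mathscr F(u,\cdot)\ge c\|u\|^2-C$. By the standard regularity theory for semiconvex potentials, each $\chi\in M(u)$ belongs to $Z\subset C(\overline\Omega)$ and solves
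$$-\varepsilon\Delta\chi+g(\chi)=u.$$
Its $H^2$ norm is bounded in terms of $\|u\|$. With $f(r)=2r-g(r)$, the function $\chi-B^{-1}u=B^{-1}f(\chi)$ is likewise bounded in $H^4$. It follows that $M$ is upper semicontinuous from $L^2(\Omega)$ to $Z$, with compact values.

Define
$$\psi(v)=\tfrac12q(v)-\min\mathscr F(u,\cdot),\qquad\mathcal N(v)=\{A_\omega(\chi-B^{-1}u):\chi\in M(u)\}.$$
Then (COER) holds, and (4.2) is the inclusion of Definition 1.

**One parameter suffices.** Fix $u_0=m+v_0$ and $\chi_0\in M(u_0)$. The Neumann operator $\mathcal L=-\varepsilon\Delta+g'(\chi_0)$ is nonnegative. The superposition maps that appear below are analytic on the Banach algebra $H^2(\Omega)$.

If $\mathcal L$ is invertible, the Euler–Lagrange equation has a unique solution near $\chi_0$, analytic in $u$. We label it by an isolated parameter value $y$, call it $\chi(u,y)$, and put $c(u,y)=0$.

Otherwise zero is the principal eigenvalue of $\mathcal L$. It is simple, with a positive eigenfunction $e_0$. Consider the problem
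$$-\varepsilon\Delta\chi+g(\chi)=u+c,\qquad\int_\Omega\chi=y,$$
for $(\chi,c)\in Z\times\mathbb R$. Its linearization at $(\chi_0,0)$ is $(\zeta,\dot c)\mapsto(\mathcal L\zeta-\dot c,\int_\Omega\zeta)$. This operator is Fredholm of index zero. It is injective: testing with $e_0$ gives $\dot c=0$, and then $\zeta$ is a multiple of $e_0$ with zero integral. So there is a locally unique analytic solution $(\chi(u,y),c(u,y))$ near $(u_0,y_0)$, where $y_0=\int_\Omega\chi_0$. At that point $\partial_y\chi=e_0/\int_\Omega e_0$.

In both cases put $\Psi(v,y)=\frac12q(v)-\mathscr F(u,\chi(u,y))$. When we differentiate in $v$, the variation of $\chi$ contributes $-c\int_\Omega\zeta=0$. Hence
$$X(v,y)=A_\omega\big(\chi(u,y)-B^{-1}u\big)=A_\omega B^{-1}\big(f(\chi(u,y))+c(u,y)\big),$$
which is analytic with values in $E$.

**Condition (M1).** The linearized operators are also isomorphisms with $V,V'$ in place of $Z,L^2(\Omega)$, uniformly near the base point. So the derivatives of $\chi$ and $c$ in a direction $w$ satisfy $\|\zeta\|_V+|\dot c|\le C|w|$. Multiplication by $f'(\chi)\in H^2$ is bounded on $H^1$, and $B^{-1}$ maps $H^1$ to $H^3$. This proves (M1).

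**Condition (M3).** We claim that $M(u_0)$ is finite. The combined use of spectral theory and analyticity for this model goes back to Schätzle [19].

If $M(u_0)$ were infinite, its accumulation points would form a nonempty compact set. Choose one, $\chi_0$, with the largest integral. The operator $\mathcal L$ cannot be invertible there. The analytic function $\Psi(v_0,\cdot)$ equals $\psi(v_0)$ along a sequence of distinct points tending to $y_0$, so it is constant. All the functions $\chi(u_0,y)$ are then minimizers. Those with $y>y_0$ are accumulation points with a larger integral, a contradiction.

For the same reason, $\Psi(v_0,\cdot)$ is not constant near any degenerate minimizer. So one of its derivatives is nonzero at $y_0$, and (M3) holds nearby.

Let $Y$ be the union of the isolated labels and of small intervals about the values $y_0$, translated so as to be disjoint. By upper semicontinuity, all minimizers for $u$ near $u_0$ lie on these branches, away from the endpoints. This gives the representations of $\psi$ and $\mathcal N$ required in (MARG).

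**Condition (M2).** After shrinking $U$ and the intervals, it is enough to check two facts: $A_\omega(\chi_1-\chi_2)\ne0$ for distinct $\chi_1,\chi_2\in M(u_0)$, and $A_\omega e_0\ne0$ at each degenerate minimizer. Both are clear for $\omega>0$.

For $\omega=0$, the kernel of $A_\omega$ consists of the constants. If $\chi_1-\chi_2$ is a constant $l\ne0$, then $g(\chi_2+l)=g(\chi_2)$. The analytic function $g(\cdot+l)-g$ is not identically zero, because $g$ is unbounded. Hence the continuous function $\chi_2$ is constant. If $e_0$ is constant, then $g'(\chi_0)=0$, and $\chi_0$ is constant for the same reason. In either case $u_0\equiv m$ and $m\in\mathcal E$, which we have excluded.

**Rest points.** At a rest point, $\vartheta=0$ if $\omega>0$, and $\vartheta=m-\bar\chi$ if $\omega=0$. Testing the second equation of (1.1) with $\chi$ gives
$$\int_\Omega W'(\chi)\chi\le\int_\Omega\vartheta\chi\le C.$$
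Since $W'(r)r\ge cr^2-C$, both $\chi$ and $u$ are bounded in $L^2(\Omega)$. Theorems 3 and 4 now give (a)–(c). ∎

### 4.2. Convergence to equilibrium

We prove (d) by the method of Simon [21]. If $\omega>0$, let
$$F(\chi)=\int_\Omega\Big(\frac\varepsilon2|\nabla\chi|^2+W(\chi)\Big),\qquad\tilde\vartheta=\vartheta.$$
If $\omega=0$, add $\frac12|\Omega|(m-\bar\chi)^2$ to $F$ and put $\tilde\vartheta=\vartheta-\bar\vartheta$. In both cases, for $\chi\in M(u)$ and $\vartheta=u-\chi\in V$,
$$\phi(u)=\tfrac12\|\tilde\vartheta\|^2+F(\chi),\qquad F'(\chi)=\tilde\vartheta,\qquad\|\tilde\vartheta\|^2\le Ca(\vartheta,\vartheta).$$

The functional $F$ and its gradient $F':Z\to L^2(\Omega)$ are analytic, and $F''$ is Fredholm of index zero. The Łojasiewicz–Simon inequality [9, 21] therefore holds in a $Z$-neighbourhood of each critical point $\chi_*$. It states that
$$|F(\chi)-F(\chi_*)|^{1-\sigma}\le C\|F'(\chi)\|\qquad\text{for some }\sigma\in(0,1/2].$$

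Let $\phi_\infty=\lim_{t\to\infty}\phi(u(t))$. By Lemma 1, the pairs $(u(t),\chi(t))$, $t\ge1$, have compact closure $\mathcal K$ in $V\times Z$. Near each point of $\mathcal K$ with energy $\phi_\infty$, an inequality
$$|\phi(u)-\phi_\infty|^{1-\sigma}\le C\|\tilde\vartheta\|$$
holds on $\mathcal K$. This is trivial if $\tilde\vartheta\ne0$ at that point, and follows from the Łojasiewicz–Simon inequality otherwise. By compactness it holds along the solution for a.e. large $t$, with uniform constants.

Since $|u'|^2=a(\vartheta,\vartheta)$, the energy identity gives
$$-\frac d{dt}(\phi(u)-\phi_\infty)^\sigma\ge c|u'|$$
for large $t$, as long as $\phi(u)>\phi_\infty$. If the value $\phi_\infty$ is reached, the solution is stationary from then on. In both cases $\int^\infty|u'|<\infty$. So $u$ converges in $V'$, and in $V$ by compactness. The limit is a rest point by Section 2.2. ∎

### 4.3. Branching on the attractor

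The exceptional set in Theorem 5(b) cannot be removed, even for the standard double well. Let $\mu_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$.

**Proposition 1.** *Let $\omega>0$ and $W(r)=\alpha(r^2-1)^2/4$.*

(a) *If $\alpha>1$, at least two solutions start from $u_0=0$.*

(b) *If $\alpha=1$ and $\varepsilon\mu_1>1$, then $0$ is a rest point, and infinitely many solutions starting from $0$ lie on the global attractor.*

*Proof.* For $\alpha>1$, the set $M(0)$ consists of two nonzero constants, so $u\equiv0$ is not a solution. If $u$ is a solution starting from $0$, then so is $-u$. This proves (a).

For $\alpha=1$ we have $M(0)=\{0\}$, and minimizers satisfy $u=-\varepsilon\Delta\chi+\chi^3$. In particular, $\|u\|^2\ge\varepsilon^2\mu_1\|\nabla\chi\|^2$. Hence $\mathcal G(u):=\phi(0)-\phi(u)$ satisfies
$$\mathcal G(u)=\frac\varepsilon2\|\nabla\chi\|^2+\frac34\int_\Omega\chi^4-\frac12\|u\|^2\le\frac34\int_\Omega\chi^4-\frac\varepsilon2(\varepsilon\mu_1-1)\|\nabla\chi\|^2.$$

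Suppose that $\mathcal G(u)>0$ and $\|u\|\le r_1$, with $r_1$ small. Then $\chi$ is small in $V$. Since $\int_\Omega\chi^4\le C(\bar\chi^4+\|\nabla\chi\|^4)$, we obtain
$$\|\nabla\chi\|\le C\bar\chi^2,\qquad\mathcal G(u)\le C\bar\chi^4,\qquad|\bar\vartheta|=\big|\overline{\chi^3}-\bar\chi\big|\ge\tfrac12|\bar\chi|.$$
Along a solution in this region, therefore,
$$\frac d{dt}\mathcal G(u)=a(\vartheta,\vartheta)\ge c\,\mathcal G(u)^{1/2}.$$

For large $n$, the constant datum $1/n$ has $\mathcal G>0$. A solution starting from it either reaches $\|u\|=r_1$ by time $1$, or satisfies $\mathcal G(u(1))\ge c^2/4$. By (3.16), a subsequence of these solutions converges to a nonzero solution starting from $0$.

Extend this solution by zero to negative times. It is then a bounded complete orbit, so it lies on the attractor. Its delayed translates are distinct solutions starting from $0$. ∎
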